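# Centers and chords on the torus: Sharp inequalities for the moments of discrete Wigner functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wigner function and the chord function of a pure state on the discrete torus are known to have equal second and fourth moments. We extend this relation to every order. The Rényi entropies of the two squared functions lie within constant factors of each other at each order $\alpha>0$, for any dimension and any number of degrees of freedom. Both factors are optimal for $1/2\le\alpha<1$ and for all integers $\alpha\ge2$. In particular, the mana of a pure state lies between one quarter of its stabilizer entropy of order $1/2$ and that entropy itself, and neither constant can be improved. We also determine all continuous functions whose sum over the squared Wigner function never exceeds their sum over the squared chord function. It follows that the quadratic and quartic identities are the only ones of their kind.

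## 1. Introduction

A state in a Hilbert space of finite dimension $d$ has two portraits on a discrete torus. The Wigner, or center, function $W$ lists the expectation values of the phase space reflections, and the chord function $\chi$ lists those of the translations. The two are Fourier conjugate, which suggests that one should spread as the other concentrates. For pure states this does not happen. Following work in the continuum [2, 3], Saraceno and Ozorio de Almeida [1] proved that $W$ and $\chi$ have the same fourth moment, and hence the same inverse participation ratio. They also obtained this identity for transition functions.

Write $\int$ for $1/d$ times the sum over the $d^2$ phase space points. For a pure state, $Q=W^2$ and $P=|\chi|^2$ take values in $[0,1]$ and have integral one. Their moments and Rényi entropies are

$$
M^W_\alpha=\int Q^\alpha,\qquad M^\chi_\alpha=\int P^\alpha,\qquad S_\alpha=\frac{\log M_\alpha}{1-\alpha},
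\tag{1}
$$

with $S_1$ defined by continuity. The quartic identity of [1] reads $S^W_2=S^\chi_2$.

Both families have since become measures of nonstabilizerness. $S^\chi_\alpha$ is the stabilizer Rényi entropy [4]. For odd $d$, $S^W_\alpha$ is the mana entropy of Tarabunga [5], and $\mathcal M=\frac12S^W_{1/2}=\log\int|W|$ is the mana [6]. Tarabunga showed that the two families coincide on eigenstates of a reflection. Lower bounds on the mana from low Wigner moments are given in [7]. We know of no earlier optimal comparison for general pure states away from $\alpha=2$.

Our main result is that **every pure state satisfies**

$$
c_\alpha\,S^\chi_\alpha\;\le\;S^W_\alpha\;\le\;C_\alpha\,S^\chi_\alpha ,
\tag{2}
$$

with the following constants, where $\theta$ is the fractional part of $\alpha$.

| Order | $c_\alpha$ | $C_\alpha$ | Proved optimal |
|---|---|---|---|
| $0<\alpha<1/2$ | $1/(4-4\alpha)$ | $2$ | $C_\alpha$ |
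| $1/2\le\alpha<1$ | $1/2$ | $2$ | both |
| $\alpha=1$ | $1/2$ | $2$ | neither |
| $1<\alpha<2$ | $\max\{1/2,\alpha-1\}$ | $\min\{4,1/(\alpha-1)\}$ | neither |
| $\alpha=2,3,4,\dots$ | $1$ | $\alpha-1$ | both |
| other $\alpha>2$ | $1-\theta(1-\theta)/(\alpha-1)$ | $\alpha-1$ | $C_\alpha$ |

Optimality holds for one degree of freedom as $d\to\infty$, and also for $N$ qudits of any fixed dimension $q\ge3$ as $N\to\infty$. At $\alpha=2$ we recover the identity of [1]. At $\alpha=1/2$ we obtain the sharp bounds

$$
\tfrac14\,S^\chi_{1/2}\;\le\;\mathcal M\;\le\;S^\chi_{1/2}.
\tag{3}
$$

Our second result concerns an arbitrary continuous function $f:[0,1]\to\mathbb R$. **The inequality**

$$
\int f(W^2)\;\le\;\int f(|\chi|^2)
\tag{4}
$$

**holds for all pure states in all dimensions if and only if $f(t)=\sum_{k\ge0}a_kt^k$ with $a_k\ge0$ for all $k\ge3$.** It is an identity exactly when $f$ is a polynomial of degree at most two.

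Several ingredients come from other subjects. The bound $S^\chi_\alpha\le2S^W_\alpha$ for $1/2\le\alpha<1$ is a direct consequence of the known algebra property of twisted convolution [8, 9]; its optimality is new. The factors of two are quantum counterparts of the inequalities between sumsets and difference sets [10], and our extremal states are built on sets of the type introduced by Ruzsa [11]. The proof of the second result embeds the Hardy–Littlewood majorant problem [12, 13] into pure states, and then follows the pattern of Rudin's theorem on absolutely monotonic functions [14].

Section 2 collects the properties of translations and reflections that we need. Section 3 derives (2) and a version for transition functions. Section 4 constructs the states that make the constants optimal, and Section 5 classifies the inequalities (4). The sets used in Section 4 are constructed in the Appendix.

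## 2. Translations, reflections and their Fourier pairs

For one degree of freedom we use the operators of [1]. With $\tau=e^{i\pi/d}$ and $z=(a,b)$,

$$
T_z|j\rangle=\tau^{ab+2bj}|j+a\rangle,\qquad R|j\rangle=|-j\rangle,\qquad R_z=T_zR .
\tag{5}
$$

For several degrees of freedom we take tensor products. Positions then lie in $G=\mathbb Z_{d_1}\times\dots\times\mathbb Z_{d_N}$, and $d=|G|$. Even and odd dimensions are treated together.

Shifting a label by a period changes these operators at most by a sign, which none of our integrands detects. We therefore sum over $G\times G$. For one degree of freedom, our $\int$ equals the sum $\frac1{4d}\sum_{\mathbb Z_{2d}^2}$ of [1]. Norms $\|\cdot\|_p$ and convolutions refer to this measure. Throughout, $\check g(z)=g(-z)$, $p=2\alpha$, and a prime on an exponent denotes its Hölder conjugate.

The product $T_yT_z$ equals $T_{y+z}$ up to a phase, and

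$$
T_z^\dagger=T_{-z}=RT_zR,\qquad T_uT_zT_u^\dagger=\omega(u,z)\,T_z ,
\tag{6}
$$

where $\omega$ is the symplectic bicharacter. The translations form an orthogonal operator basis:

$$
A=\int\tilde A(z)\,T_z\,dz,\qquad \tilde A(z)=\operatorname{tr}AT_z^\dagger,\qquad \|\tilde A\|_2^2=\operatorname{tr}A^\dagger A .
\tag{7}
$$

For a state $\rho$ we have $\chi=\tilde\rho$ and $W(z)=\operatorname{tr}\rho R_z$, so that

$$
\widetilde{\rho R}=W,\qquad \widetilde{R\rho}=\check W .
\tag{8}
$$

The symplectic Fourier transform $\mathcal Fg(u)=\int\omega(u,z)g(z)\,dz$ is a unitary involution that turns convolutions into products. It obeys the Hausdorff–Young inequality

$$
\|\mathcal Fg\|_{s'}\le\|g\|_s,\qquad 1\le s\le2 .
\tag{9}
$$

Since $\omega(u,z)\operatorname{tr}AT_z=\operatorname{tr}T_u^\dagger AT_uT_z$, the expansion (7) gives, for any operators $A,B$ and any point $\eta$, the Fourier pair

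$$
h_\eta(z)=\operatorname{tr}(AT_z)\operatorname{tr}(BT_\eta T_z^\dagger),\qquad
\mathcal Fh_\eta(u)=\operatorname{tr}(AT_uBT_\eta T_u^\dagger).
\tag{10}
$$

This is a form of the main formulae of [1]. Setting $\eta=0$ and choosing $(A,B)=(\rho,\rho)$ or $(R\rho,\rho R)$ yields

$$
\mathcal FP(u)=\operatorname{tr}\rho T_u\rho T_u^\dagger,\qquad \mathcal FQ(u)=\operatorname{tr}\rho T_u\rho T_u .
\tag{11}
$$

For a pure state these become $\mathcal FP=P=|\mathcal FQ|$. Parseval's identity then gives $M_2^W=M_2^\chi$, and the convolution theorem gives

$$
Q*\check Q=P*P .
\tag{12}
$$

If $A=B$ has rank one, the trace in (10) factorizes and $\mathcal Fh_\eta=h_\eta$. Any function $h$ equal to its own transform satisfies

$$
\|h\|_2\le\|h\|_p\quad(0<p\le2),\qquad \|h\|_\infty\le\|h\|_p\quad(0<p\le1).
\tag{13}
$$

Indeed, for $1\le p\le2$, Hölder's inequality and (9) give $\|h\|_2^2\le\|h\|_p\|h\|_{p'}\le\|h\|_p^2$. For $p\le1$ we have $\|h\|_\infty\le\|h\|_1\le\|h\|_p^p\|h\|_\infty^{1-p}$. This gives the second bound, and the first follows from $\|h\|_2^2\le\|h\|_p^p\|h\|_\infty^{2-p}$.

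We also need the product rules

$$
|\widetilde{AB}|\le|\tilde A|*|\tilde B|,\qquad
\|\widetilde{AB}\|_p\le\|\tilde A\|_p\|\tilde B\|_p\quad(1\le p\le2).
\tag{14}
$$

The first follows from (7) and implies the second at $p=1$. At $p=2$ the second is submultiplicativity of the Hilbert–Schmidt norm. Bilinear Riesz–Thorin interpolation covers the intermediate values, as in the continuum [8].

Finally, for a wave function $\psi$ on $G$, equation (5) gives

$$
|\chi(a,b)|=\Big|\sum_x\overline{\psi(x)}\,\psi(x-a)\,e_b(x)\Big|,\qquad
|W(a,b)|=\Big|\sum_x\overline{\psi(x)}\,\psi(a-x)\,e_b(x)\Big| ,
\tag{15}
$$

where $e_b$ runs over the characters of $G$. We call the points with fixed $a$ a *row*. The integral $\int$ averages along each row and sums over the rows.

## 3. Center and chord inequalities for pure states

### 3.1 Integer orders and their interpolation

For the moment let $\rho$ be any state, and put $B=\sqrt\rho\,T_u\sqrt\rho$. Then (11) and the Schwarz inequality give

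$$
|\mathcal FQ(u)|=|\operatorname{tr}B^2|\le\operatorname{tr}BB^\dagger=\mathcal FP(u).
$$

The integral of $Q^k$ is the value at the origin of the $k$-fold convolution of $\mathcal FQ$, and likewise for $P$. Hence

$$
M^W_k\le M^\chi_k,\qquad k=1,2,3,\dots
\tag{16}
$$

for pure and mixed states alike.

From now on $\rho=|\psi\rangle\langle\psi|$. For either distribution, $\phi(\alpha)=-\log M_\alpha$ is concave and nondecreasing, with $\phi(1)=0$. Consequently $S_\alpha=\phi(\alpha)/(\alpha-1)$ is nonincreasing. Passing through the quartic identity gives

$$
\begin{aligned}
S_\alpha^W&\le S_2^W=\phi^\chi(2)\le(\alpha-1)S^\chi_\alpha &&(\alpha\ge2),\\
(\alpha-1)S^W_\alpha&\le\phi^W(2)=S^\chi_2\le S^\chi_\alpha &&(1<\alpha\le2).
\end{aligned}
\tag{17}
$$

For the other direction, write $\alpha=k+\theta>1$ with $k$ an integer. Concavity of $\phi^W$ and (16) give

$$
\phi^W(\alpha)\ge(1-\theta)\phi^\chi(k)+\theta\phi^\chi(k+1).
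$$

Moreover $\phi^\chi(k)\ge\frac{k-1}{\alpha-1}\phi^\chi(\alpha)$ and $\phi^\chi(k+1)\ge\phi^\chi(\alpha)$. Therefore

$$
S^W_\alpha\ge\Big(1-\frac{\theta(1-\theta)}{\alpha-1}\Big)S^\chi_\alpha .
\tag{18}
$$

These estimates degenerate as $\alpha\to1$ and say nothing below that order. The next two subsections fill this gap.

### 3.2 Bounding centers by chords

Let $0<\alpha<1$, and take $A=B=\rho$ in (10). Then $h_\eta$ equals its own transform, and

$$
|h_\eta(z)|=|\chi(z)|\,|\chi(\eta-z)|,\qquad \|h_\eta\|_2^2=P*P(\eta).
$$

Since $\check Q$ is a probability density, Jensen's inequality gives $\int Q^\alpha\le\int(Q*\check Q)^\alpha$. Using (12) and then (13),

$$
M^W_\alpha\le\int(P*P)^\alpha=\int\|h_\eta\|_2^p\,d\eta\le\int\|h_\eta\|_p^p\,d\eta=(M^\chi_\alpha)^2 .
\tag{19}
$$

Thus $S^W_\alpha\le2S^\chi_\alpha$. The case $\alpha=1$ follows by continuity.

For $1<\alpha\le3/2$ we instead use the Hermitian operator

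$$
A=\int|\chi(z)|^{p-2}\chi(z)\,T_z\,dz .
$$

Its expectation value is $M^\chi_\alpha$, so $(M^\chi_\alpha)^4\le\operatorname{tr}A^4$. Form $h_\eta$ with $B=A$, and abbreviate $Y=T_\eta T_u^\dagger$. Applying (7), first in $\eta$ and then in $u$, we find

$$
\iint\overline{h_\eta(u)}\,\mathcal Fh_\eta(u)\,du\,d\eta
=\iint\operatorname{tr}(AT_u^\dagger)\operatorname{tr}(AY^\dagger)\operatorname{tr}(AT_uAY)\,du\,d\eta=\operatorname{tr}A^4 .
$$

Put $s=2/(p-1)$, which lies in $[1,2]$. Then $|h_\eta(z)|^s=P(z)P(\eta-z)$. By Hölder's inequality and (9), the integral over $u$ has modulus at most $\|h_\eta\|_s^2=(P*P(\eta))^{p-1}$. Hence

$$
(M^\chi_\alpha)^4\le\int(Q*\check Q)^{p-1}\le\int Q^{p-1}\le M^W_\alpha .
\tag{20}
$$

The middle step is Jensen's inequality. The last uses $Q\le1$ and $p-1\ge\alpha$. This proves $S^W_\alpha\le4S^\chi_\alpha$, which together with (17) and (19) gives all the constants $C_\alpha$.

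### 3.3 Bounding chords by centers

A pure state factorizes as $\rho=(\rho R)(R\rho)$. By (8) and (14),

$$
\|\chi\|_p\le\|W\|_p^2\qquad(1\le p\le2).
\tag{21}
$$

For $p\ge2$, choose by duality an operator $B$ with $\|\tilde B\|_{p'}=1$ and $\operatorname{tr}\rho RB^\dagger=\|W\|_p$. The Schwarz inequality, Hölder's inequality and (14) give

$$
\|W\|_p^2\le\langle\psi|BB^\dagger|\psi\rangle\le\|\chi\|_p\,\|\widetilde{BB^\dagger}\|_{p'}\le\|\chi\|_p .
\tag{22}
$$

Because $1-\alpha$ changes sign at $p=2$, both (21) and (22) say that $S^\chi_\alpha\le2S^W_\alpha$. This therefore holds for all $\alpha\ge1/2$.

It remains to treat $0<p<1$. Put $w=|W|$ and $v=w^p*w^p$. Taking $A=B=R\rho$ in (10) gives a function equal to its own transform, of modulus $w(z)w(\eta-z)$. The second bound in (13) then reads

$$
w(x)^pw(y)^p\le v(x+y).
$$

Let $g_\xi(y)=w(y)w(y-\xi)$. Apply this bound to the pairs $(y,t)$ and $(y-\xi,t)$, multiply, and integrate over $t$. Since $\int w^{2p}\ge\int w^2=1$, we obtain $\|g_\xi\|_\infty^p\le v*\check v(\xi)$.

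The first rule in (14) gives $|\chi(\xi)|\le\|g_\xi\|_1\le\|g_\xi\|_p^p\|g_\xi\|_\infty^{1-p}$. Raising this to the power $p$ and using Hölder's inequality in $\xi$,

$$
M^\chi_\alpha\le\Big(\int w^p*\check w^p\Big)^{p}\Big(\int v*\check v\Big)^{1-p}=(M^W_\alpha)^{4-2p}.
\tag{23}
$$

This completes the proof of (2).

### 3.4 Transition functions

Let $W_{12}$ and $\chi_{12}$ be the center and chord functions of $A=|\psi_1\rangle\langle\psi_2|$, with both states normalized. Let $Q_{12}$ and $P_{12}$ be their squared moduli, and define their entropies as in (1).

By (10), $|\mathcal FP_{12}|=|\chi_1\chi_2|$. Replacing $\psi_1$ by $R\psi_1$ exchanges $P_{12}$ with $\check Q_{12}$ and leaves $|\chi_1|$ unchanged. Hence $Q_{12}*\check Q_{12}=P_{12}*\check P_{12}$, and the fourth moments agree, as found in [1].

Now let $1\le p<2$ and take $B=A^\dagger$ in (10). Then

$$
|h_\eta(z)|=|\chi_{12}(-z)\chi_{12}(\eta-z)|,\qquad |\mathcal Fh_\eta(u)|=|\chi_2(u)\chi_1(\eta-u)| .
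$$

By (9), $\|h_\eta\|_2^2\le\|h_\eta\|_p\|\mathcal Fh_\eta\|_p$. The argument of (19), followed by the Schwarz inequality in $\eta$, gives

$$
\|W_{12}\|_p\le\|\chi_{12}\|_p\big(\|\chi_1\|_p\|\chi_2\|_p\big)^{1/2}\le\|\chi_{12}\|_p^3 .
$$

The last step applies (14) to $AA^\dagger$ and $A^\dagger A$. Using the exchange symmetry and continuity at $\alpha=1$, we conclude that

$$
\tfrac13S^{\chi_{12}}_\alpha\le S^{W_{12}}_\alpha\le3S^{\chi_{12}}_\alpha\qquad(1/2\le\alpha\le1).
\tag{24}
$$

The same factor of three occurs in the classical entropic sum–difference inequality [15].

## 4. Extremal localization in phase space

Here $G$ is either $\mathbb Z_d$ with $d$ large, or $\mathbb Z_q^N$ with $q\ge3$ fixed and $N$ large. Qubits must be excluded, since for them $R=1$ and $P=Q$.

### 4.1 Orders below one

Let $E\subset G\setminus\{0\}$ have $n$ elements, and define $\kappa_\pm=|E\pm E|/n^2$. The Appendix provides a sequence of such sets with $n\to\infty$, $\kappa_+\to0$ and $\kappa_-\ge1/3$. It also provides a sequence with the roles of $\kappa_+$ and $\kappa_-$ exchanged.

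Fix $0<p<2$ and a number $t>0$, and consider

$$
|\psi\rangle=\frac{|0\rangle+\epsilon|\varphi\rangle}{\sqrt{1+n\epsilon^2}},\qquad |\varphi\rangle=\sum_{x\in E}|x\rangle,\qquad n\epsilon^p=t .
\tag{25}
$$

Since $p<2$, the denominator tends to one as $n\to\infty$. We compute the integral of the $p$-th power of the modulus separately for each of the four terms of $|\psi\rangle\langle\psi|$, using (15) and its obvious version for transition operators.

In both representations, $|0\rangle\langle0|$ contributes $1$. Each cross term occupies $n$ rows with constant modulus $\epsilon$, and so contributes $t$.

Let $J_+$ and $J_-$ be the integrals for the center and chord functions of $|\varphi\rangle\langle\varphi|$. Row $a$ is a sum of $r=r_\pm(a)$ distinct characters, where $r_\pm(a)$ counts the ordered pairs in $E$ with sum or difference $a$. Its mean square is $r$ and its maximum modulus is at most $r$. For $r\ge1$, its mean $p$-th power therefore lies between $r^{p-1}\ge r^{-1}$ and $r^{p/2}$.

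There are $\kappa_\pm n^2$ nonempty rows, and $\sum_ar_\pm(a)=n^2$. Jensen's inequality on each side gives

$$
\kappa_\pm^2\,t^2\le\epsilon^{2p}J_\pm\le\kappa_\pm^{1-\alpha}\,t^2 .
\tag{26}
$$

We combine the four terms by the inequality $|y_1+\dots+y_4|^p\le4\sum|y_i|^p$. Along the first sequence of sets this yields

$$
\limsup_{n\to\infty}M^W_\alpha\le4(1+2t),\qquad
\liminf_{n\to\infty}M^\chi_\alpha\ge\frac{t^2}{36}-1-2t .
\tag{27}
$$

Letting $t\to\infty$ rules out any bound $S^\chi_\alpha\le\lambda S^W_\alpha+\text{const}$ with $\lambda<2$. The second sequence exchanges $W$ and $\chi$ in (27). Thus $C_\alpha=2$ is optimal for $0<\alpha<1$, and $c_\alpha=1/2$ is optimal for $1/2\le\alpha<1$. In particular, both sides of (3) are sharp, even for qutrits.

### 4.2 Orders two and above

Every state with $R\psi=\psi$ has $P=Q$, as observed in [5]. The states proportional to $|0\rangle+\epsilon(|1\rangle+|-1\rangle)$ are of this kind and have positive entropies for small $\epsilon>0$. Hence $c_\alpha=1$ is optimal at integer orders.

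For the upper constant, choose $\psi$ uniformly on the unit sphere. The modulus of $\operatorname{tr}R_z$ is at most the number of solutions of $2x=0$ in $G$, which is at most $\sqrt d$ for our groups. So the mean of $W(z)$ has modulus at most $d^{-1/2}$.

Since $W(z)$ is a 2-Lipschitz function of $\psi$, Lévy's inequality [16] bounds the probability of a deviation $\delta$ from this mean by $2e^{-cd\delta^2}$, with $c>0$ absolute. A union bound over the $d^2$ points gives a state with $\max Q=O(\log d/d)$. On the other hand, $\chi(0)=1$ forces $M^\chi_\alpha\ge1/d$. This state therefore has

$$
S^W_\alpha\ge(1-o(1))\log d,\qquad S^\chi_\alpha\le\frac{\log d}{\alpha-1},
$$

so $C_\alpha=\alpha-1$ is optimal for every real $\alpha\ge2$.

## 5. The complete set of moment identities

If $f(t)=\sum a_kt^k$ with $a_k\ge0$ for $k\ge3$, then (4) follows from (16), because the terms $k=0,1,2$ give equalities.

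For the converse it suffices to assume (4) for one degree of freedom and infinitely many $d$. Put $F(t)=f(t^2)$ on $[-1,1]$, and let $\langle\cdot\rangle$ denote the average over angles.

### 5.1 Reduction to trigonometric polynomials

Call a finite set $E=-E\subset\mathbb Z^m$ *sparse* if each nonzero vector is the sum of at most two ordered pairs from $E$. On such a set choose weights $c_x=c_{-x}\ge0$ with $\sum c_x\le1$, and signs $\sigma_x=\sigma_{-x}$, with $\sigma_0=1$ if $0\in E$. We claim that (4) implies

$$
\Big\langle F\Big(\sum_{x\in E}\sigma_xc_xe^{ix\cdot\vartheta}\Big)\Big\rangle\le
\Big\langle F\Big(\sum_{x\in E}c_xe^{ix\cdot\vartheta}\Big)\Big\rangle .
\tag{28}
$$

Suppose first that $m=1$ and $\sum c_x=1$. Choose a real wave function supported on $E$, with $\psi(x)^2=c_x$ and $\psi(x)\psi(-x)=\sigma_xc_x$. Place it in $\mathbb Z_d$ and let $d\to\infty$, so that row averages become averages over the circle. Rows outside the fixed finite set $E+E$ vanish in both representations.

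In each remaining row $a\ne0$, the two sums in (15) have the same coefficients up to sign, and at most two of these are nonzero. The distribution of the modulus of a binomial on the circle does not depend on the signs of its coefficients. These rows therefore cancel from (4) in the limit. The row $a=0$ gives exactly (28).

For general $m$, apply the map $x\mapsto\sum_jx_jL^j$. For large $L$ it is injective on $E$ and preserves sparseness. The averages converge as $L\to\infty$: this is exact for polynomial $F$ and large $L$, and follows for continuous $F$ by uniform approximation.

Finally, if $\sum c_x<1$, add $\ell$ new coordinates and spread the missing weight equally over their $2\ell$ signed unit vectors, with sign $\sigma=1$. The set stays sparse. The added polynomial tends to zero in mean square as $\ell\to\infty$, which proves (28) in general.

### 5.2 Positivity of the coefficients

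For $r\ge5$, let $E\subset\mathbb Z^{r-1}$ consist of $0$, $\pm e_1,\dots,\pm e_{r-1}$ and $\pm(e_1+\dots+e_{r-1})$. The only linear relation among these $r$ directions involves all of them, whereas a coincidence of two sums involves at most four. So $E$ is sparse. Define

$$
u_\pm=\cos\vartheta_1+\dots+\cos\vartheta_{r-1}\pm\cos(\vartheta_1+\dots+\vartheta_{r-1}).
$$

For $0<t<1$ and small $\epsilon>0$, inequality (28) gives $\langle F(t+\epsilon u_-)\rangle\le\langle F(t+\epsilon u_+)\rangle$. The same holds for any mollification of $F$ on a compact subinterval of $(0,1)$.

Any $r-1$ of the $r$ cosines are independent and symmetrically distributed. Hence $u_+$ and $u_-$ have equal moments below order $r$, while $\langle u_+^r-u_-^r\rangle=2^{2-r}r!$. Taylor expansion in $\epsilon$ shows that each mollification has a nonnegative $r$-th derivative. Thus $F^{(r)}\ge0$ on $(0,1)$, as a distribution, for every $r\ge5$. In particular, $F$ is smooth there.

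Bernstein's theorem [17] states that a function on $(0,1)$ which is nonnegative together with all its derivatives is a power series about $0$ with nonnegative coefficients. Applying it to $F^{(5)}$ and integrating five times gives

$$
F(t)=\sum_{j\ge0}\gamma_j|t|^j,\qquad \gamma_j\ge0\ \text{ for } j\ge5 .
\tag{29}
$$

Continuity and monotone convergence extend this formula to $|t|=1$.

### 5.3 Absence of odd powers

Suppose that $r$ is the smallest odd index with $\gamma_r\ne0$. The binomial coefficients $\binom{r/2}{k}$ alternate in sign for $k>r/2$. We can therefore choose $k>\max(2,r/2)$ with $\gamma_r\binom{r/2}{k}<0$.

The set $\pm\{(1,0),(1,1),(1,k)\}$ is sparse. For small $\delta,\epsilon>0$, inequality (28) thus gives $\langle F(g_+)-F(g_-)\rangle\ge0$, where

$$
g_\pm=\delta\operatorname{Re}\big[e^{i\vartheta_0}\big(1+\epsilon e^{i\vartheta}\pm\epsilon e^{ik\vartheta}\big)\big].
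$$

Three-term polynomials of this kind are the classical counterexamples in the majorant problem [12, 13]. Averaging over $\vartheta_0$ gives

$$
\langle|g_\pm|^j\rangle=\delta^j\langle|\cos\vartheta_0|^j\rangle I_j^\pm,\qquad I^\pm_j=\big\langle|1+\epsilon e^{i\vartheta}\pm\epsilon e^{ik\vartheta}|^j\big\rangle .
$$

Expand $(1+\epsilon e^{i\vartheta}\pm\epsilon e^{ik\vartheta})^{j/2}$ and its conjugate by the binomial series. A term of $I_j^\pm$ depends on the sign only if an odd number of factors $e^{ik\vartheta}$ is balanced by at least $k$ factors $e^{i\vartheta}$. This is impossible for even $j<2k$, so $I_j^+=I_j^-$ for those $j$. For $j=r$, the lowest such terms give

$$
I^+_r-I^-_r=2r\binom{r/2}{k}\epsilon^{k+1}+O(\epsilon^{k+2}).
$$

Fix a small $\epsilon$ and let $\delta\to0$. By (29), the leading term of $\langle F(g_+)-F(g_-)\rangle$ is of order $\delta^r$ and is negative, a contradiction.

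All odd coefficients therefore vanish, and $f(t)=\sum_k\gamma_{2k}t^k$ with $\gamma_{2k}\ge0$ for $k\ge3$. This proves the classification. Applying it to both $f$ and $-f$ shows that (4) is an identity exactly for polynomials of degree at most two.

## 6. Discussion

The equality of the two participation ratios is the one point at which a general comparison between centers and chords becomes an identity. At every positive order, either entropy determines the other to within a fixed factor. For pure states of many qudits of odd dimension, the mana is thus extensive exactly when the stabilizer entropy of order $1/2$ is extensive.

The classification also shows why the integers are special. For noninteger $\alpha$, neither $t^\alpha$ nor $-t^\alpha$ satisfies (4), so each of the two moments exceeds the other for some state. Tensor powers make their ratio exponentially large in either direction. Applied to $\pm t\log t$, the classification shows that the two Shannon entropies are not ordered either.

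For mixed states the quartic identity becomes the one-sided bound (16). Equality there does not certify purity, since any mixture of even states has $\rho R=\rho$ and hence $P=Q$.

We have not determined the optimal constants left open in the table, notably at $\alpha=1$. Nor do we know whether the factor three in (24) is optimal.

## Appendix

We construct the sets used in Section 4.1. For the integers, sets of this kind are due to Ruzsa [11]. We give a full argument because we also need them in $\mathbb Z_q^N$.

For a finitely supported probability distribution $\mu$ on an abelian group, let $H_\pm$ be the Shannon entropy of $X\pm X'$, where $X$ and $X'$ are independent with law $\mu$. We first find distributions with each sign of $H_--H_+$ that also satisfy

$$
\max\mu\le e^{-\max(H_+,H_-)/2}.
\tag{A.1}
$$

On $\mathbb Z_q^m$, with $q\ge3$ and $m\ge2$, put $\vartheta_j=2\pi x_j/q$ and $\vartheta_0=\vartheta_1+\dots+\vartheta_m$. For small $\epsilon$ take

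$$
\mu(x)=q^{-m}\Big[1+2\epsilon\sum_{j=1}^m\cos\vartheta_j+2\epsilon\cos(\vartheta_0+\pi/q)\Big].
$$

Condition (A.1) holds because $\max\mu\le2q^{-m}$ and $H_\pm\le m\log q$. The law of $X\pm X'$ is $q^{-m}(1+2\epsilon^2v_\pm)$, where

$$
v_-=\sum_{j=1}^m\cos\vartheta_j+\cos\vartheta_0,\qquad v_+=\sum_{j=1}^m\cos\vartheta_j+\cos(\vartheta_0+2\pi/q).
$$

Under the uniform measure, any $m$ of the $m+1$ summands are independent and identically distributed. So $v_+$ and $v_-$ have equal moments through order $m$, while

$$
\langle v_-^{m+1}-v_+^{m+1}\rangle=(m+1)!\,2^{-m}\big(1-\cos(2\pi/q)\big)>0 .
$$

The series for $-(1+y)\log(1+y)$ now shows that $H_--H_+$ has sign $(-1)^m$ for small $\epsilon$. The choices $m=2$ and $m=3$ provide both signs.

To obtain examples on $\mathbb Z^m$, represent $X$ in $\{0,\dots,q-1\}^m$ and replace it by $X+qZ$, with $Z$ independent and uniform on $\{0,\dots,L-1\}^m$. The new sum or difference is specified by its residue modulo $q$ and its quotient $Z\pm Z'+C$. The carry $C$ is bounded and independent of $Z,Z'$.

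Bounded shifts of $Z\pm Z'$ become indistinguishable in total variation as $L\to\infty$, so the mutual information between $C$ and the quotient tends to zero. The new entropies are therefore $H_\pm+H(Z\pm Z')+o(1)$. Since $H(Z+Z')=H(Z-Z')$, the sign of the gap survives. Condition (A.1) also holds for large $L$, because the maximum probability is at most $2(qL)^{-m}$ and the entropies are at most $m\log(2qL)$.

Now suppose $H_+<2\lambda<H_-$. Draw $n=\lceil e^{\lambda\ell}\rceil$ independent points $X_i$ from $\mu^{\otimes\ell}$, let $E$ be the set of these points, and let $\ell\to\infty$.

By the law of large numbers, $X_1+X_2$ lies with probability $1-o(1)$ in a fixed set of size $e^{(H_++o(1))\ell}=o(n^2)$. Hence the expected size of $E+E$ is $o(n^2)$.

Next fix $i<j$. With probability $1-o(1)$, the value of $X_i-X_j$ is one whose probability is $e^{-(H_-+o(1))\ell}=o(n^{-2})$. So a pair of indices disjoint from $\{i,j\}$ repeats this difference with total probability $o(1)$. A pair sharing one index can repeat it only if the remaining point takes one prescribed value. By (A.1), this has total probability at most $2n(\max\mu)^\ell=o(1)$.

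Markov's inequality now gives a sample with

$$
|E+E|=o(n^2),\qquad |E-E|\ge\big(\tfrac12-o(1)\big)n^2 .
$$

Since $|E-E|\le|E|^2\le n^2$, we obtain $|E|\to\infty$, $\kappa_+\to0$ and eventually $\kappa_-\ge1/3$. When $H_-<H_+$, the same argument applies with sums and differences exchanged.

The sets in $\mathbb Z^{m\ell}$ can be mapped into $\mathbb Z$ by using their coordinates as digits in a large base, and then into $\mathbb Z_d$ for every sufficiently large $d$. This preserves $|E|$ and $|E\pm E|$. A final translation ensures that $0\notin E$.
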